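\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Homology of hard spheres between parallel plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the integral homology of the configuration space of hard spheres between two parallel plates, in every dimension, for any number of spheres and for arbitrary diameters. It has an explicit basis of products of spheres, which also gives the complete barcode as the plates move apart. As an application we find the Lusternik--Schnirelmann category and the topological complexity of the three-dimensional system whenever any two spheres can pass one above the other.
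\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $d\geq 1$, let $a_1,\ldots,a_n$ be positive numbers, and let $w\geq\max a_i$. We denote by $X_w$ the configuration space of $n$ labeled hard spheres of diameters $a_1,\ldots,a_n$ in the slab $\R^d\times[0,w]$. In terms of the centers $c_i=(x_i,h_i)\in\R^d\times\R$, it is given by the inequalities
$$
\frac{a_i}2\leq h_i\leq w-\frac{a_i}2,\qquad |c_i-c_j|\geq\frac{a_i+a_j}2\quad(i\neq j).
$$
The case $d=2$ is the usual system of hard spheres between two plates. The spaces $X_w$ increase with $w$, and for large $w$ they have the homotopy type of the space $\Conf_n(\R^{d+1})$ of configurations of distinct points. We will compute the groups $H_*X_w$ and all the maps $H_*X_w\to H_*X_{w'}$.

The homology of $\Conf_n(\R^{d+1})$ is classical~\cite{Coh}. The corresponding problem for particles of positive size in a container is much less understood, see~\cite{Dia,CGKM}. For equal spheres in a box of any dimension, Baryshnikov, Bubenik and Kahle~\cite{BBK} located the first change of homotopy type and studied the homology just past it. This change occurs when a chain of all $n$ spheres spans the shortest side.

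Much more is known in the plane. Alpert, Kahle and MacPherson~\cite{AKM} found the order of growth of the Betti numbers for equal discs in a strip, which is our case $d=1$, $a_i=1$. Alpert and Manin~\cite{AM} then gave a basis of this homology and computed its barcode, and Wawrykow found a presentation of the rational homology~\cite{W1} and the topological complexity~\cite{W2,W3}. For hard squares in a rectangle, see~\cite{ABKMS,GKW}. To our knowledge there has been no such computation, valid for all $n$ and all widths, for confined spheres in dimension three or higher.

In this paper we solve the problem for slabs of all dimensions and for spheres of unequal sizes. The answer also holds for bounded boxes with one short side, see Proposition~\ref{p:box}. For such boxes it describes every change of the homology as the short side shrinks. Boxes with several short sides are not treated here.

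The computation in~\cite{AM} uses a complex built from permutohedra and discrete Morse theory. Our proof needs no cell structure. We allow the particles to carry arbitrary weights and always forget the \emph{lightest} one. With this choice its forbidden positions can be removed in two stages, each time as a disjoint union of closed submanifolds, and both Gysin sequences split.

Several ingredients come from earlier work. The replacement of discs by points with a bounded number on each vertical line is due to~\cite{AKM} for equal discs in a strip. Weighted particles, and the cycles called \emph{wheels} and \emph{filters}, are used for $d=1$ in~\cite{AM}, whose terminology we keep. Dobrinskaya and Turchin~\cite{DT} generate the homology of the no-$k$-equal spaces of Bj\"orner and Welker~\cite{BW} by moving one point away, taking tubes around the strata that it crosses, and treating each new cluster as a point that can collide with nothing. The first half of the proof of Proposition~\ref{p:split} is a weighted form of that induction.

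\subsection{Notation}\label{ss:notation}

The coordinates $x_i$ are called \emph{horizontal} and the $h_i$ are called \emph{heights}. A \emph{weighted set} is a finite set $A$ with positive numbers $a_i$, $i\in A$, which may exceed $w$. The set $\underline n=\{1,\ldots,n\}$ is weighted by the diameters. For $I\subset A$ we put $a(I)=\sum_{i\in I}a_i$, and we say that $I$ \emph{fits} if
$$
|I|\leq 1\quad\text{or}\quad a(I)\leq w.
$$
An element is \emph{light} if its weight is at most $w$, and \emph{heavy} otherwise. The \emph{bin packing number} $\nu$ is the least number of parts in a partition of $\underline n$ into sets that fit. For unit diameters and integer $w$ one has $\nu=\lceil n/w\rceil$.

Homology has integer coefficients. The fundamental class of $S^0$ means the difference of its two points.

\subsection{Main results}\label{ss:main}

The main result is Theorem~\ref{t:main}. It says that $H_*X_w$ is free abelian, gives a basis indexed by certain merging histories of the spheres, and tells for which widths each basis element lives. In Section~\ref{s:range} we deduce that the top nonzero homology is in degree $dn-d+1-\nu$. For equal spheres, Theorem~\ref{t:gen} gives a closed generating function for all the Betti numbers. In a fixed degree they are polynomials in $n$ as soon as $d\geq2$, in contrast with the exponential growth found in~\cite{AKM} for the strip. Section~\ref{s:application} concerns motion planning. For $d=1$ and equal discs our arguments recover results of~\cite{AKM,AM,W2,W3}, with a different basis.

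\section{From spheres to points}\label{s:points}

Let $A$ be a weighted set. The \emph{columns} of a tuple $(c_i)_{i\in A}$ of points of $\R^d\times\R$ are the classes of the equivalence relation $x_i=x_j$ on $A$. We denote by $Y_w(A)$ the space of tuples of pairwise distinct points all of whose columns fit. Heights are not restricted, and $Y_w(\emptyset)$ is a point.

A small perturbation can only split columns, so $Y_w(A)$ is open in $(\R^{d+1})^A$. A heavy element is always alone in its column. Spheres whose centers lie on one vertical line have total diameter at most $w$, so $X_w\subset Y_w(\underline n)$.

\begin{proposition}\label{p:points}
For $w\geq\max a_i$, the inclusion $X_w\subset Y_w(\underline n)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Write $Y=Y_w(\underline n)$ and $a_{ij}=(a_i+a_j)/2$. Call a pair $(\lambda,k)\in[1,\infty)\times\R^n$ \emph{good} for $y=(x,h)\in Y$ if $a_i/2\leq k_i\leq w-a_i/2$ for all $i$, and every pair $i\neq j$ satisfies at least one of the conditions
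\begin{enumerate}[(a)]
\item $\lambda|x_i-x_j|\geq a_{ij}$;
\item $h_i\neq h_j$ and $\sign(h_i-h_j)\cdot(k_i-k_j)\geq a_{ij}$.
\end{enumerate}
Given $y$, stack the spheres of each column on the lower plate in the order of their heights, and let $k$ be the resulting heights. Take $\lambda$ so large that (a) holds strictly for all pairs from different columns. Then $(\lambda,k)$ is good for every point of a neighborhood of $y$.

Thus $Y$ has a locally finite open cover $\{U_\alpha\}$ with pairs $(\lambda_\alpha,k_\alpha)$ that are good on $U_\alpha$. Take a subordinate partition of unity $\{\rho_\alpha\}$ and put $k(y)=\sum\rho_\alpha(y)k_\alpha$. By local finiteness there is a continuous function $\lambda(y)$ which is at least $\lambda_\alpha$ on the support of $\rho_\alpha$, for every $\alpha$. The pair $(\lambda(y),k(y))$ is good for $y$. Indeed, if (a) fails for $i,j$, then it fails for all the $\lambda_\alpha$ with $\rho_\alpha(y)>0$. The corresponding $k_\alpha$ then all satisfy (b), which is a convex condition.

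Now move $y$ along the two straight segments
$$
(x,h)\ \longrightarrow\ (\lambda(y)x,h)\ \longrightarrow\ (\lambda(y)x,k(y)).
$$
The columns do not change. Two points of the same column satisfy (b), so they remain distinct. Hence the path stays in $Y$, and it ends in $X_w$.

If $y\in X_w$, the whole path stays in $X_w$. The first segment decreases no distance. On the second one, a pair satisfying (a) is far enough apart horizontally, while a pair satisfying (b) keeps a vertical distance of at least $\min(|h_i-h_j|,a_{ij})$. We have deformed $Y$ into $X_w$ by a homotopy that preserves $X_w$, which proves the statement.
\end{proof}

These inclusions commute with increasing $w$, so we identify $H_*X_w$ with $H_*Y_w(\underline n)$ from now on.

\begin{proposition}\label{p:box}
Let $L_1,\ldots,L_d\geq a(\underline n)$. The inclusion into $X_w$ of the space of configurations contained in the box $[0,L_1]\times\cdots\times[0,L_d]\times[0,w]$ is a homotopy equivalence.
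\end{proposition}

\begin{proof}
Fix a horizontal axis $m$ and project the spheres to intervals $J_i$ of this axis. Let $\ell$ be the leftmost point of $\bigcup J_i$, and let $g_i$ be the total length of the gaps of $\bigcup J_j$ between $\ell$ and $J_i$. These are continuous functions of the configuration. At time $\tau\in[0,1]$, translate the $i$-th sphere by $-\tau(\ell+g_i)$ along the axis.

Spheres whose intervals lie in one component of the union move together. The intervals of any other two spheres keep disjoint interiors. So we stay in $X_w$. At $\tau=1$ all the intervals lie in $[0,a(\underline n)]$, and if they start in $[0,L_m]$ they never leave it. Doing this for $m=1,\ldots,d$ deforms $X_w$ into the subspace in question while preserving that subspace.
\end{proof}

\section{A basis of $H_*X_w$ and its barcode}\label{s:basis}

\begin{definition}\label{d:step}
Let $A$ be a weighted set with a chosen element $p$ of least weight. A \emph{step} $\sigma$ is one of the following operations. It produces a smaller weighted set $A_\sigma$ and has a degree $|\sigma|$.
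\begin{itemize}
\item The \emph{exit} deletes $p$. It has degree $0$ and is always $w$-\emph{admissible}.
\item A \emph{wheel} is given by an element $q\neq p$. It replaces $p$ and $q$ by one element $*$ of weight $a_p+a_q$. It has degree $d$, and it is $w$-admissible if $\{p,q\}$ fits.
\item A \emph{filter} is given by an ordered list $(q_1,\ldots,q_r)$, $r\geq1$, of distinct elements other than $p$. It replaces $p,q_1,\ldots,q_r$ by one element $*$ whose weight is the sum of their weights. It has degree $dr-1$, and it is $w$-admissible if $\{q_1,\ldots,q_r\}$ fits but $\{p,q_1,\ldots,q_r\}$ does not.
\end{itemize}
\end{definition}

Each step can be undone by inserting a small family of configurations. The family is parametrized by a space $S_\sigma$, which is a point for the exit, the unit sphere $S^d\subset\R^{d+1}$ for a wheel, and the unit sphere $S^{dr-1}\subset(\R^d)^r$ for a filter. Fix a horizontal unit vector $\xi$. For $c\in Y_w(A_\sigma)$, $u\in S_\sigma$ and $\varepsilon>0$, define a tuple $\gamma_\sigma^\varepsilon(c,u)$ indexed by $A$ as follows. The points not involved in the step stay where they are, and
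\begin{align}
&\text{exit:}&&c_p=(\xi/\varepsilon,\,0);\label{eq:exit}\\
&\text{wheel:}&&c_q=c_*,\qquad c_p=c_*+\varepsilon u;\label{eq:wheel}\\
&\text{filter:}&&c_p=c_*,\qquad c_{q_j}=c_*+(\varepsilon u_j,\,\varepsilon j),\quad 1\leq j\leq r.\label{eq:filter}
\end{align}

\begin{lemma}\label{l:insert}
If $\sigma$ is $w$-admissible and $K\subset Y_w(A_\sigma)$ is compact, then $\gamma_\sigma^\varepsilon(K\times S_\sigma)\subset Y_w(A)$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
The points are distinct for small $\varepsilon$, by the formulas and by compactness. It remains to check the columns. For the exit, $p$ is alone in its column. For a wheel, all columns fit at $\varepsilon=0$, and this is an open condition.

For a filter the element $*$ is heavy, so on $K$ its horizontal distance from the other points is bounded below. Hence every new column is a subset of $\{p,q_1,\ldots,q_r\}$, and it is a proper subset because $u\neq0$. If $r=1$, it is a singleton. If $r\geq2$, its weight is at most $a_{q_1}+\cdots+a_{q_r}\leq w$, since $p$ has least weight.
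\end{proof}

Every homology class is carried by a compact set, and all small values of $\varepsilon$ give homotopic maps. An admissible step therefore defines a homomorphism
$$
\gamma_\sigma\colon H_jY_w(A_\sigma)\to H_{j+|\sigma|}Y_w(A),\qquad z\mapsto(\gamma^\varepsilon_\sigma)_*(z\times[S_\sigma]).
$$

\begin{definition}\label{d:history}
A \emph{history} is a sequence of steps $\eta=(\sigma_1,\ldots,\sigma_m)$ leading from $\underline n$ to the empty set. The elements of the intermediate weighted sets are regarded as subsets of $\underline n$ and are called \emph{clusters}. Among the clusters of least weight, $p$ is always the one containing the smallest label. The degree of $\eta$ is $|\eta|=\sum|\sigma_i|$.

The \emph{birth} $w_-(\eta)$ is the largest of the following numbers: the diameters $a_i$, the weights $a_p+a_q$ of the wheels of $\eta$, and the sums $a_{q_1}+\cdots+a_{q_r}$ for its filters with $r\geq2$. The \emph{death} $w_+(\eta)$ is the least weight of a cluster produced by a filter of $\eta$, or $\infty$ if there is no filter.
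\end{definition}

The set of histories is finite and does not depend on $w$. For $w\geq\max a_i$, all the steps of $\eta$ are $w$-admissible exactly when $w_-(\eta)\leq w<w_+(\eta)$. In this case we call $\eta$ itself $w$-admissible and put
$$
[\eta]_w=\gamma_{\sigma_1}\gamma_{\sigma_2}\cdots\gamma_{\sigma_m}(1)\in H_{|\eta|}X_w,
$$
where $1$ generates $H_0Y_w(\emptyset)$. This class is represented by a map from the product of spheres $S_{\sigma_m}\times\cdots\times S_{\sigma_1}$.

\begin{theorem}\label{t:main}
Let $d\geq1$, let $a_1,\ldots,a_n>0$, and let $w'\geq w\geq\max a_i$.
\begin{enumerate}[(1)]
\item The group $H_*X_w$ is free abelian. The classes $[\eta]_w$ of the histories with $w_-(\eta)\leq w<w_+(\eta)$ form a basis.
\item The map $H_*X_w\to H_*X_{w'}$ sends $[\eta]_w$ to $[\eta]_{w'}$ if $w'<w_+(\eta)$, and to zero otherwise.
\end{enumerate}
Thus the persistent homology of the family $X_w$ is, over $\Z$, a direct sum of interval modules. There is one bar $[w_-(\eta),w_+(\eta))$ in degree $|\eta|$ for each history with $w_-(\eta)<w_+(\eta)$.
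\end{theorem}

The proof is given in the next section.

\begin{example}\label{ex:three}
Take three unit spheres and $w=2$. If the first sphere exits, the other two either exit or form a wheel, which contributes $1+t^d$ to the Poincar\'e polynomial. If it forms a wheel with one of the other two, the remaining sphere either exits or forms a filter with that pair, which contributes $2t^d(1+t^{d-1})$. It can also form a filter with both other spheres, in two orders. The total is $1+3t^d+4t^{2d-1}$. The four classes involving a filter die at $w=3$.
\end{example}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We use the Gysin sequence in the following form. Let $E$ be a smooth manifold, and let $Z$ be a finite disjoint union of submanifolds $Z_\alpha$, each closed in $E$, of codimension $m_\alpha\geq1$ and with trivialized normal bundle. Excision and the Thom isomorphism give an exact sequence
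\begin{equation}\label{eq:gysin}
\cdots\to H_{j+1}E\to\bigoplus_\alpha H_{j+1-m_\alpha}Z_\alpha\xrightarrow{\ T\ }H_j(E\setminus Z)\to H_jE\to\cdots.
\end{equation}
Up to sign, the \emph{tube map} $T$ sends a cycle to its product with a small normal sphere. If $H_*(E\setminus Z)\to H_*E$ has a right inverse, then $T$ is injective, and $H_*(E\setminus Z)$ is the direct sum of the images of $T$ and of that right inverse.

\begin{proposition}\label{p:split}
Let $A$ be a weighted set with a chosen element $p$ of least weight. Then the map
$$
\sum_\sigma\gamma_\sigma\colon\ \bigoplus_\sigma H_{j-|\sigma|}Y_w(A_\sigma)\to H_jY_w(A),
$$
where $\sigma$ runs over the $w$-admissible steps, is an isomorphism for every $j$.
\end{proposition}

\begin{proof}
Let $E=Y_w(A\setminus p)\times\R^{d+1}$, the second factor being the position of $p$. Let $Y'\subset E$ be the open subset where the column of $p$ fits. In $Y'$ the point $c_p$ is still allowed to coincide with another point. We have
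$$
Y_w(A)\subset Y'\subset E,
$$
and we treat the two inclusions in turn.

\smallskip
\emph{The inclusion $Y'\subset E$.} For an admissible filter $\sigma=(q_1,\ldots,q_r)$, let $Z_\sigma\subset E$ be given by
$$
x_p=x_{q_1}=\cdots=x_{q_r},\qquad h_{q_1}<\cdots<h_{q_r}.
$$
This is a submanifold of codimension $dr$, with normal coordinates $x_{q_j}-x_p$. It is closed in $E$. Indeed, the points $c_{q_j}$ are distinct everywhere on $E$, so the strict inequalities can be replaced by weak ones.

At a point of $E\setminus Y'$ the column of $p$ does not fit, but the rest of this column does. Ordering the rest by height gives an admissible filter. Hence $E\setminus Y'$ is the union of the $Z_\sigma$.

We claim that on $Z_\sigma$ the column of $p$ is exactly $\{p,q_1,\ldots,q_r\}$. If it contained a further element $q$, the choice of $p$ would give
$$
a_q+a_{q_1}+\cdots+a_{q_r}\ \geq\ a_p+a_{q_1}+\cdots+a_{q_r}\ >\ w,
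$$
and this is impossible in $Y_w(A\setminus p)$. The claim has two consequences. First, the $Z_\sigma$ are pairwise disjoint. Second, since $*$ is heavy and so must be alone in its column, the formulas $c_*=c_p$ and $k_j=h_{q_j}-h_p$ give a diffeomorphism
$$
Z_\sigma\cong Y_w(A_\sigma)\times\{k\in\R^r\mid k_1<\cdots<k_r\}.
$$
The last factor is convex. Choosing the point $k_j=\varepsilon j$ in it, we see from~\eqref{eq:filter} that the tube map of $Z_\sigma$ is $\pm\gamma_\sigma$ followed by the map induced by $Y_w(A)\subset Y'$.

The exit~\eqref{eq:exit} gives a right inverse to $H_*Y'\to H_*E\cong H_*Y_w(A\setminus p)$. Let $\Gamma$ be the sum of the $\gamma_\sigma$ over the exit and the admissible filters. By~\eqref{eq:gysin}, the composition of $\Gamma$ with $H_*Y_w(A)\to H_*Y'$ is an isomorphism.

\smallskip
\emph{The inclusion $Y_w(A)\subset Y'$.} The complement is the union of the sets
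$$
D_q=\{c\in Y'\mid c_p=c_q\},\qquad q\neq p.
$$
They are closed submanifolds of $Y'$ of codimension $d+1$, with normal coordinates $c_p-c_q$. They are pairwise disjoint because the points $c_q$, $q\neq p$, are distinct. If $\{p,q\}$ does not fit, then $D_q$ is empty. Otherwise $q$ defines an admissible wheel $\sigma$, and setting $c_*=c_q$ identifies $D_q$ with $Y_w(A_\sigma)$. By~\eqref{eq:wheel} its tube map is $\pm\gamma_\sigma$.

By the first half of the proof, $\Gamma$ is injective, and $H_*Y_w(A)\to H_*Y'$ has a right inverse with the same image as $\Gamma$. A second application of~\eqref{eq:gysin} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each step decreases the number of elements. Applying Proposition~\ref{p:split} repeatedly until the empty set is reached, we get part~(1).

Formulas~\eqref{eq:exit}--\eqref{eq:filter} do not involve $w$. So if a step is admissible for two widths, its map $\gamma_\sigma$ commutes with the inclusions between them. This proves part~(2) for $w'<w_+(\eta)$.

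It remains to show that $[\eta]_w$ vanishes at $w'=w_+(\eta)$, when this number is finite. Let $\sigma=\sigma_i$ be the first filter of $\eta$ that produces a cluster of weight $w'$, and let $A$ be the weighted set to which it is applied. The steps $\sigma_1,\ldots,\sigma_{i-1}$ are admissible for both $w$ and $w'$. Hence it suffices to show that the image of $\gamma_\sigma$ dies in $H_*Y_{w'}(A)$.

Let $K\subset Y_w(A_\sigma)$ be compact, and let $u$ in~\eqref{eq:filter} range over the whole unit disc $D^{dr}$. The inserted points have distinct heights. For small $\varepsilon$ they share no column with the other points, because $*$ is heavy for $w$. Their total weight is $w'$. So $\gamma^\varepsilon_\sigma$ extends to a map $K\times D^{dr}\to Y_{w'}(A)$, and the image of $z\times[S^{dr-1}]$ is zero for every $z\in H_*K$.
\end{proof}

\section{Range of the homology and lengths of bars}\label{s:range}

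Let $n\geq1$, and suppose that a history $\eta$ has $e$ exits and $f$ filters. A wheel lowers the number of clusters by one and has degree $d$. A filter lowers it by $r$ and has degree $dr-1$. Therefore
\begin{equation}\label{eq:degree}
|\eta|=d(n-e)-f.
\end{equation}

\begin{corollary}\label{c:top}
The largest $j$ with $H_jX_w\neq0$ is $dn-d+1-\nu$.
\end{corollary}

\begin{proof}
Let $\eta$ be $w$-admissible. Its wheels merge light clusters into light ones. Its filters produce heavy clusters and are of two kinds: either $p,q_1,\ldots,q_r$ are all light, or $r=1$ and $q_1$ is heavy.

At each exit or filter, record $p$ if it is light. At a filter of the first kind, also record $q_1\cup\cdots\cup q_r$. The recorded sets have weight at most $w$ and form a partition of $\underline n$. At each exit or filter, the number of sets recorded is one plus the change in the number of heavy clusters. There are no heavy clusters at the start or at the end, so $e+f$ sets are recorded in all. Thus $e+f\geq\nu$, and since $e\geq1$,
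$$
|\eta|=dn-(d-1)e-(e+f)\leq dn-d+1-\nu.
$$

To attain the bound, fix a partition of $\underline n$ into $\nu$ bins that fit. The union of two bins does not fit, by minimality. Build a history by applying at each stage the first of the following rules that is available.
\begin{itemize}
\item If $p$ is a proper part of a bin, make a wheel with another cluster of that bin.
\item If $p$ is a bin and there is a heavy cluster, make a filter with it.
\item If $p$ is a bin and there is another bin, make a filter with all the clusters of that bin.
\item Exit.
\end{itemize}
All these steps are admissible, and there is never more than one heavy cluster. The last rule is used only when a single cluster remains. So $e=1$ and $f=\nu-1$.
\end{proof}

\begin{corollary}\label{c:gas}
Suppose that $\underline n$ does not fit, and let $\kappa$ be the least cardinality of a subset that does not fit. The map $H_jX_w\to H_j\Conf_n(\R^{d+1})$ is an isomorphism for $j<d(\kappa-1)-1$, and it is not injective for $j=d(\kappa-1)-1$.
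\end{corollary}

\begin{proof}
The complement of $Y_w(\underline n)$ in $\Conf_n(\R^{d+1})$ is a finite union of closed submanifolds of codimension at least $d(\kappa-1)$. The first statement follows by general position.

Let $C$ be a set of cardinality $\kappa$ that does not fit. Make exits until $p$ belongs to $C$, then a filter with the other elements of $C$, and then only exits. This history is admissible, has degree $d(\kappa-1)-1$, and has finite death. Since $Y_{w'}(\underline n)=\Conf_n(\R^{d+1})$ for large $w'$, its class is a nonzero element of the kernel.
\end{proof}

\begin{corollary}\label{c:bars}
Every finite bar $[w_-,w_+)$ satisfies $w_+\leq2w_-$.
\end{corollary}

\begin{proof}
The corresponding history is $w_-$-admissible. Before its first filter, all clusters have weight at most $w_-$. So in that filter both $p$ and $q_1\cup\cdots\cup q_r$ have weight at most $w_-$.
\end{proof}

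\section{Equal spheres and the generating function of Betti numbers}\label{s:gen}

In this section all diameters are $1$. We take $w$ to be a positive integer, since $Y_w(\underline n)$ depends only on $\lfloor w\rfloor$. Let $\beta_j(n)$ be the rank of $H_jX_w$ for $n$ spheres. Put
$$
\theta=t^{d-1},\qquad W_b=t^{d(b-1)}\frac{z^b}b\quad(1\leq b\leq w).
$$
Let $\varphi_b(v_b,\ldots,v_w)$ be the polynomial obtained by adding the coefficients of $u^{w-b+1},\ldots,u^w$ in
$$
\exp\bigl(t^d(v_bu^b+\cdots+v_wu^w)\bigr).
$$

\begin{theorem}\label{t:gen}
For all $d\geq1$ and $w\geq1$,
$$
\sum_{n,j\geq0}\beta_j(n)\,t^j\frac{z^n}{n!}=e^{W_1+\cdots+W_w}\,(1-\theta G)^{-1/\theta},
$$
where
$$
G=\frac1t\sum_{b=1}^we^{\theta(W_{b+1}+\cdots+W_w)}\int_0^{W_b}e^{\theta v}\,\varphi_b(v,W_{b+1},\ldots,W_w)\,dv.
$$
\end{theorem}

\begin{proof}
For integer weights, $Y_w(A)$ depends only on the numbers of elements of weights $1,\ldots,w$ and on the number of heavy elements. Let $\Phi(z_1,\ldots,z_w;y)$ be the exponential generating function of the Poincar\'e polynomials of these spaces, where $z_m$ marks the elements of weight $m$ and $y$ marks the heavy ones. Let $\Phi_b$ be its restriction to $z_1=\cdots=z_{b-1}=0$.

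When all elements are heavy, Proposition~\ref{p:split} gives $\partial_y\Phi_{w+1}=\Phi_{w+1}+\theta y\,\partial_y\Phi_{w+1}$. Hence $\Phi_{w+1}=(1-\theta y)^{-1/\theta}$. When $p$ has weight $b\leq w$, it gives
\begin{equation}\label{eq:pde}
\frac{\partial\Phi_b}{\partial z_b}=\Phi_b+t^d\sum_{m=b}^{w-b}z_m\frac{\partial\Phi_b}{\partial z_{b+m}}+\bigl(t^{-1}\psi_b+\theta y\bigr)\frac{\partial\Phi_b}{\partial y}.
\end{equation}
Here $\psi_b$ is the sum of the coefficients of $u^{w-b+1},\ldots,u^w$ in $(1-t^d\sum_{m\geq b}z_mu^m)^{-1}$. The terms on the right account for the exit, the wheels, the filters with a list of light elements, and the filters with one heavy element.

Make the triangular change of variables defined by
$$
1-t^d\sum_{m=1}^wz_mu^m\equiv\exp\Bigl(-t^d\sum_{m=1}^wv_mu^m\Bigr)\pmod{u^{w+1}}.
$$
The locus $z_1=\cdots=z_{b-1}=0$ becomes $v_1=\cdots=v_{b-1}=0$. On it we have $\psi_b=\varphi_b$, and differentiating the congruence gives
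$$
\frac{\partial}{\partial v_b}=\frac{\partial}{\partial z_b}-t^d\sum_{m=b}^{w-b}z_m\frac{\partial}{\partial z_{b+m}}.
$$
So~\eqref{eq:pde} reads $\partial_{v_b}\Phi_b=\Phi_b+(t^{-1}\varphi_b+\theta y)\,\partial_y\Phi_b$, with initial value $\Phi_{b+1}$ at $v_b=0$. Its unique power series solution is
$$
\Phi_b=e^{v_b}\,\Phi_{b+1}\Bigl(v_{b+1},\ldots,v_w;\ e^{\theta v_b}y+\frac1t\int_0^{v_b}e^{\theta v}\varphi_b(v,v_{b+1},\ldots,v_w)\,dv\Bigr),
$$
as one checks by differentiating. Compose these formulas for $b=1,\ldots,w$, and then set $y=0$, $z_1=z$ and $z_2=\cdots=z_w=0$. This substitution gives $v_b=W_b$, and the theorem follows.
\end{proof}

\begin{example}\label{ex:bilayer}
For two layers of spheres in three-dimensional space, that is, $d=w=2$, we get
$$
G=\frac{t^3}2\,e^{t^3z^2/2}\int_0^z(v^2+z^2)e^{tv}\,dv+t\int_0^{t^2z^2/2}ve^{tv}\,dv.
$$
The Poincar\'e polynomials for $n=3,4,5$ are
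\begin{gather*}
1+3t^2+4t^3,\qquad 1+6t^2+16t^3+12t^4+3t^5,\\
1+10t^2+40t^3+60t^4+71t^5+40t^6.
\end{gather*}
\end{example}

\begin{corollary}\label{c:poly}
For $d\geq2$, each $\beta_j(n)$ is given for all $n\geq0$ by a polynomial in $n$. For $d=2$ and $w\geq2$, this polynomial has degree $j$ if $j$ is even, has degree $j-w+2$ if $j$ is odd and $j\geq2w-1$, and is zero otherwise.
\end{corollary}

\begin{proof}
Call a sphere \emph{idle} in a history if it exits as a singleton. An idle sphere takes part in no other step, and the moment of its exit is forced by the rule that selects $p$. Hence
$$
\beta_j(n)=\sum_sg_{j,s}\binom ns,
$$
where $g_{j,s}$ counts the admissible histories of degree $j$ on $s$ spheres with no idle sphere. If an exiting cluster of $m\geq2$ spheres was built using $f$ filters, then the steps that built it have total degree $d(m-1)-f\geq(d-1)(m-1)\geq m/2$. So $g_{j,s}=0$ for $s>2j$, which proves the first statement.

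Now let $d=2$ and $w\geq2$. If $f=0$, the degree $2(m-1)$ of such a cluster is even and at least $m$. If $f\geq1$, its first filter joins at least $w+1$ spheres, after which at most $m-w-1$ more merging steps are possible. So $m\geq w+1$ and $f\leq m-w$, and the degree is at least $m+w-2$. Thus $g_{j,s}\neq0$ forces $s\leq j$. For odd $j$ a filter is necessary, and we get $w+1\leq s\leq j-w+2$.

Both upper bounds are attained. For even $j$, take $j/2$ wheels on disjoint pairs. For odd $j\geq2w-1$, take one filter on $w+1$ spheres, and let each of $j-2w+1$ further spheres make a filter with the heavy cluster.
\end{proof}

\section{Application: motion planning}\label{s:application}

We return to arbitrary diameters. The Lusternik--Schnirelmann category $\cat X$ is the least $k$ such that $X$ is covered by $k+1$ open sets, each null-homotopic in $X$. For $s\geq2$, the sequential topological complexity $\TC_sX$ is the least $k$ such that $X^s$ is covered by $k+1$ open sets, on each of which one can choose continuously a path visiting the $s$ given points at prescribed times.

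We use two standard facts about a connected space of the homotopy type of a CW complex, see~\cite{CLOT,BGRT}. First, a nonzero product of $k$ rational cohomology classes of positive degree implies $\cat X\geq k$. Second, $\TC_sX\leq s\cat X$, and $\TC_sX\geq k$ if there is a nonzero product of $k$ \emph{zero-divisors}, that is, classes in $H^*(X^s;\Q)$ that vanish on the diagonal.

\begin{theorem}\label{t:tc}
Let $n\geq1$, and suppose that $a_i+a_j\leq w$ for all $i\neq j$. Then
$$
\cat X_w=n-\nu.
$$
Moreover, $\TC_sX_w=s(n-\nu)$ for all $s\geq2$ in each of the following cases:
\begin{enumerate}[(1)]
\item $d$ is even, in particular for spheres in three-dimensional space;
\item all diameters are $1$, and $w$ is an integer with $2\leq w<n$.
\end{enumerate}
\end{theorem}

For $d=1$, case~(2) is due to Wawrykow~\cite{W2,W3}. Our lower bound in that case follows his method of using two tori.

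\begin{proof}
We work with $Y=Y_w(\underline n)$.

\smallskip
\emph{Upper bound.} Let $Y^{(\ell)}\subset Y$ be the set of configurations with exactly $\ell$ columns. It is empty unless $\nu\leq\ell\leq n$. The partition into columns is locally constant on $Y^{(\ell)}$, so this set is a submanifold. We show that it is null-homotopic in $Y$.

Let $\delta$ be the minimum of $1$ and the horizontal distances between different columns. This is a continuous function on $Y^{(\ell)}$. Moving each $x_i$ linearly by $\frac{i\delta}{2n}\xi$ separates the points of each column and creates no new coincidence. All columns are now singletons, so we can move the heights linearly to $h_i=i$. Next put $R=1+2\max|x_i|$ and translate the $i$-th point by $iR\xi$, for $i=1,\ldots,n$ in turn. At every moment the points at rest have distinct horizontal positions. So every column has at most two elements, and it fits by hypothesis. We end in the convex subset
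$$
\{\langle x_1,\xi\rangle<\cdots<\langle x_n,\xi\rangle\}\subset Y.
$$
Thus $Y$ is connected, and tubular neighborhoods of the $Y^{(\ell)}$ cover it by $n-\nu+1$ null-homotopic open sets. Hence $\cat Y\leq n-\nu$ and $\TC_sY\leq s(n-\nu)$.

\smallskip
\emph{Lower bound for the category.} Take a partition of $\underline n$ into $\nu$ bins that fit, and order each bin. If the $m$-th bin is $(i_1,\ldots,i_b)$, put
$$
c_{i_1}=(3^{n+1}m\,\xi,\,0),\qquad c_{i_k}=c_{i_1}+3^ku_k,\quad u_k\in S^d,\quad 2\leq k\leq b.
$$
Different bins share no column, so this defines a map $g\colon P=(S^d)^{n-\nu}\to Y$.

For $i<j$, let $\omega_{ij}\in H^d(Y;\Q)$ be the pullback of the generator of $H^dS^d$ under the direction of $c_j-c_i$. If $i$ and $j$ lie in different bins, this direction stays in a hemisphere on $P$, so $g^*\omega_{ij}=0$. If $\{i,j\}=\{i_l,i_k\}$ with $l<k$, it is homotopic to $\pm u_k$, so $g^*\omega_{ij}$ is, up to sign, the generator of that factor of $P$. Choose one such class $\omega$ for each factor. Their product is nonzero, and therefore $\cat Y\geq n-\nu$.

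\smallskip
\emph{Case (1).} For a class $\omega$, write $\omega^{(k)}$ for its pullback from the $k$-th factor of $Y^s$. For each of the $n-\nu$ chosen classes, consider the product of $s$ zero-divisors
$$
(\omega^{(2)}-\omega^{(1)})^2\prod_{k=3}^s(\omega^{(k)}-\omega^{(1)}).
$$
The class $\alpha=g^*\omega$ has even degree and square zero, so this product pulls back to $-2\alpha^{(1)}\cdots\alpha^{(s)}$ on $P^s$. Multiplying over all the chosen classes gives a nonzero multiple of the top class of $P^s$.

\smallskip
\emph{Case (2).} Let $g\colon P\to Y$ come from the bins $(1,\ldots,w),(w+1,\ldots,2w),\ldots$, the last of which may be shorter. Let $g'\colon P'\to Y$ come from the same ordered bins after the relabeling $1\mapsto2\mapsto\cdots\mapsto n\mapsto1$. We claim that $(g^*,g'^*)$ maps the span of the $\omega_{ij}$ onto $H^d(P;\Q)\oplus H^d(P';\Q)$.

Consider the matrix of this map, with a column for each pair $\{i,j\}$ and a row for each sphere factor. The row of the factor $u_k$ of a bin has entries $\pm1$ at the pairs $\{i_l,i_k\}$, $l<k$, and zeros elsewhere. Call $|i-j|$ the length of a pair. Each row has a unique longest pair. It is $\{i_1,i_k\}$, except for the row of $P'$ with $i_k=1$, if there is one, where it is $\{1,n\}$.

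These longest pairs are all different. Indeed, $i_1\equiv1\pmod w$ for the rows of $P$ and $i_1\equiv2\pmod w$ for those of $P'$, while the exceptional pair has length $n-1\geq w$ and all the others are shorter. Ordering the rows by the length of their longest pair gives a triangular submatrix with diagonal entries $\pm1$. This proves the claim.

So for the generator of each factor of $P$ there is a class $\zeta$ that restricts to this generator on $P$ and to zero on $P'$. Likewise there is a class $\zeta'$ for each factor of $P'$. The zero-divisors
$$
\zeta'^{(1)}-\zeta'^{(2)}\qquad\text{and}\qquad\zeta^{(k)}-\zeta^{(1)}\quad(2\leq k\leq s)
$$
pull back to the generators of all the $s(n-\nu)$ sphere factors of $P'\times P^{s-1}$. Their product is therefore nonzero.
\end{proof}

\begin{remark}\label{r:np}
The NP-complete problem \textsc{3-Partition}~\cite{GJ} asks whether $\nu=m$ for $3m$ integer weights with $w/4<a_i<w/2$ and total weight $mw$. Such weights satisfy the hypothesis of Theorem~\ref{t:tc}. Hence, for every fixed $d$, it is NP-hard to compute $\cat X_w$ from the diameters and the width. By Corollary~\ref{c:top}, the same is true of the top degree of $H_*X_w$.
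\end{remark}

\end{document}
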